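# Optimal exponents for nonlinear diffusive–dispersive limits, and the KdV–Burgers limit for δ = o(ε)

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider scalar conservation laws with a diffusion of size $\varepsilon|\nabla u|^r$ and a linear dispersion of size $\delta$. We prove convergence to the entropy solution for $\delta=o(\varepsilon^{2/r})$ when $1\le r\le2$ in any dimension, and for all $r\ge1$ in one dimension. For $r\ge2$ no growth condition on the flux is needed. Counterexamples show that these exponents, and the exponent $3/(r+1)$ in the remaining case, are optimal for the class of diffusions considered. For the KdV–Burgers equation we prove convergence under the much weaker condition $\delta=o(\varepsilon)$.

## 1. Introduction and results

We study the limit $\varepsilon\to0$, $\delta=\delta(\varepsilon)\to0$ in
$$u_t+\operatorname{div}f(u)=\varepsilon\operatorname{div}B+\delta\sum_{j=1}^d\partial_j^3u.\tag{1}$$
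The model diffusion is $B=|\nabla u|^{r-1}\nabla u$ with $r\ge1$. The growth of the flux is measured by an exponent $m$ such that
$$|f'(\xi)|\le C(1+|\xi|)^{m-1}.\tag{2}$$

### Previous results

Correia and LeFloch [4] proved convergence to the entropy solution for $B=b(\nabla u)$ in two cases:

- $r\ge2$ and $\delta=o(\varepsilon^{3/(r+1)})$, with data in $L^1\cap L^q$, $q>m$;
- $r\ge1$ and $\delta=o(\varepsilon^{(r+3)/(r+1)})$, with $m\le 2r/(r+1)$ and $Db$ uniformly positive definite.

The exponent $3/(r+1)$ also appears in the one-dimensional work of LeFloch and Natalini [16]. For linear diffusion, Kondo and LeFloch [14] obtained $\delta=o(\varepsilon^2)$ for globally Lipschitz fluxes, under a gradient bound on the data. Hwang and Tzavaras [9] and Hwang [8] treated these limits by kinetic averaging. To my knowledge the exponents above have not been lowered.

For the KdV–Burgers equation, the best condition I know for general data is Schonbek's $\delta=O(\varepsilon^2)$ [18]. The recent analysis near a Riemann shock in [2] also keeps $\delta/\varepsilon^2$ fixed. Perthame and Ryzhik [17] reached $\delta=o(\varepsilon)$ for travelling waves.

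### Setting

Let $\Omega$ be $\mathbb R^d$ or $\mathbb R\times\mathbb T^{d-1}$. Put $p=r+1$ and $p'=p/r$, and fix $u_0\in L^1\cap L^2(\Omega)$. The *entropy solution* is $u^*(t)=S_tu_0$, where $S_t$ is Kružkov's semigroup [15], extended to $L^1$ by contraction.

As in [4], we consider smooth solutions $u=u^\varepsilon$ of (1) on $[0,T]\times\Omega$ that decay rapidly in space. The field $B=B^\varepsilon(t,x)$ is bounded and continuous for each $\varepsilon$. The family is *admissible* if $u^\varepsilon(0)\to u_0$ in $L^2$ and
$$B\cdot\nabla u\ge c_0|\nabla u|^p-g,\qquad |B|^{p'}\le C_0(1+|\nabla u|^p+g),\qquad \varepsilon\iint g\to0,\tag{3}$$
with fixed $c_0,C_0>0$ and some $g=g^\varepsilon\ge0$.

Taking $g=0$ covers every continuous $b$ with $\lambda\cdot b(\lambda)\ge c|\lambda|^p$ and $|b(\lambda)|\le C|\lambda|^r$. These are the bounds used in [4]. The term $g$ also allows a divergence-form forcing of vanishing energy.

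### New results

**Theorem 1.** *Let $f\in C^1(\mathbb R;\mathbb R^d)$ and $r\ge1$. If $r<2$, assume (2) with $m<r+2$ and $m\le r+2(r+1)/d$. Suppose that*
$$\delta=o(\varepsilon^{2/r})\ \text{ if } r\le2\text{ or }d=1,\qquad \delta=o(\varepsilon^{3/(r+1)})\ \text{ if } r>2\text{ and }d\ge2.$$
*Then every admissible family converges to $u^*$ in $L^s(0,T;L^2(\Omega))$ for all $s<\infty$.*

**Theorem 2 (optimality).** *In each case below there are a flux $f\in C_c^\infty$ and an admissible family on $\mathbb R\times\mathbb T^{d-1}$ whose limit is not the entropy solution.*

1. *Any $d\ge1$ and $r\ge1$, with $\delta=K\varepsilon^{2/r}$ for any given $K\ne0$.*
2. *Any $d\ge2$ and $r>2$, with any $\delta$ such that $\varepsilon^{3/(r+1)}\ll\delta\ll\varepsilon^{2/r}$.*

**Theorem 3 (KdV–Burgers).** *Let $u^\varepsilon$ solve $u_t+uu_x=\varepsilon u_{xx}+\delta u_{xxx}$. Assume that the initial data are Schwartz functions, are uniformly bounded, and converge in $L^2$ to $u_0\in L^1\cap L^\infty$. If $\delta=o(\varepsilon)$, then $u^\varepsilon\to u^*$ in $L^2_{\rm loc}((0,T)\times\mathbb R)$.*

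The table compares the exponents $\alpha$ in the condition $\delta=o(\varepsilon^\alpha)$.

| Case | Known | Here | Flux allowed here |
|---|---|---|---|
| $1\le r<2$, any $d$ | $(r+3)/(r+1)$ | $2/r$, optimal | $m<r+2$, $m\le r+2(r+1)/d$ |
| $r\ge2$, $d=1$ | $3/(r+1)$ | $2/r$, optimal | any $C^1$ flux |
| $r\ge2$, $d\ge2$ | $3/(r+1)$ | $3/(r+1)$, optimal | any $C^1$ flux |
| KdV–Burgers | $2$ | $1$ | $u^2/2$ |

Theorem 1 needs no monotonicity of $b$, and no gradient or higher $L^q$ bounds on the data. When a uniform $L^q$ bound holds, as in [4], interpolation gives convergence in the intermediate spaces.

Optimality refers to the class (3). In case 1 of Theorem 2, the non-entropic shock is also a limit of exact planar waves of the model equation. In case 2 the construction uses $g\neq0$, so the threshold for the unforced model equation with $d\ge2$, $r>2$ remains open.

Throughout, $\ell=\varepsilon^{1/r}$. Other auxiliary notation is local to each section. Since the limit is identified uniquely, we pass to subsequences freely.

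## 2. A convergence criterion

Put $\mu^\varepsilon=\varepsilon(B\cdot\nabla u+g)\ge c_0\varepsilon|\nabla u|^p$. Multiplying (1) by $u$ gives
$$\tfrac12\|u(t)\|_2^2+\int_0^t\!\!\int\mu^\varepsilon=\tfrac12\|u_0\|_2^2+o(1).\tag{4}$$
Thus $u$ is bounded in $L^\infty_tL^2_x$, $\varepsilon|\nabla u|^p$ is bounded in $L^1$, and $\varepsilon|B|^{p'}$ is bounded in $L^1_{\rm loc}$. Let $\nu$ be the Young measure of $u^\varepsilon$, and let $\mu$ be the weak-$*$ limit of $\mu^\varepsilon$ on $[0,T]\times\Omega$.

The next lemma is a version of DiPerna's theorem [7] with truncated entropies, in the spirit of [1].

**Lemma 4.** *Suppose that*
$$\iint\big(\langle\nu,\eta\rangle\varphi_t+\langle\nu,q\rangle\cdot\nabla\varphi\big)+\int\eta(u_0)\varphi(0)\ge-\kappa\int\varphi\,d\mu\tag{5}$$
*whenever $\eta'\in C_c^\infty$, $\eta''\ge-\kappa$, $q'=\eta'f'$ and $0\le\varphi\in C_c^\infty([0,T)\times\Omega)$. Then the conclusion of Theorem 1 holds.*

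*Proof.* Let $w=S_tw_0$ with $w_0\in L^1$ and $|w_0|\le M$. Given $\kappa>0$, choose a smooth even $\theta$ that vanishes on $[-M-1,M+1]$, with $0\le\theta''\le\kappa$ and $|\theta'|=1$ near infinity. For $|k|\le M$ set
$$H(\xi,k)=|\xi-k|-\theta(\xi),\qquad Q(\xi,k)=\operatorname{sgn}(\xi-k)(f(\xi)-f(k))-\int_0^\xi\theta'f'.$$
Both are bounded, $H\ge\min(|\xi-k|,1)$, and $|Q|\le C_\kappa H$. By mollification, (5) holds for $(H,Q)(\cdot,k)$. As a function of $k$, $(H,Q)$ is a Kružkov pair plus constants.

Apply Kružkov's doubling of variables with the test function $\varphi(t,x)\varrho_n(s-t,y-x)$, where the mollifier $\varrho_n$ is supported in $s>t$. The limit $n\to\infty$ uses only the $L^1$ continuity of $w$. It gives (5) with $(\eta,q)$ replaced by $(H,Q)(\cdot,w)$. Integrating over arbitrarily large cones of slope $C_\kappa$ yields, for a.e. $t$,
$$\int\langle\nu_{t,x},\min(|\xi-w(t,x)|,1)\rangle\,dx\le\|u_0-w_0\|_1+\kappa\|\mu\|.$$
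Let $\kappa\to0$ and then $w_0\to u_0$. We get $\nu=\delta_{u^*}$. Along a subsequence, therefore, $u^\varepsilon(t)\rightharpoonup u^*(t)$ in $L^2$ for a.e. $t$.

Now let $\eta_R(\xi)=\int_0^\xi y\,\zeta(y/R)\,dy$, where $\zeta$ is an even cutoff, nonincreasing on $[0,\infty)$, with $\zeta(0)=1$. Then $\eta_R''\le1$, so (5) applies to $-\eta_R$ with $\kappa=1$. The corresponding flux is $O_R(\xi^2)$, so the spatial cutoff can be removed. Letting $R\to\infty$ gives, for a.e. $t$,
$$\tfrac12\|u_0\|_2^2-\tfrac12\|u^*(t)\|_2^2\le\liminf_{\varepsilon\to0}\int_0^t\!\!\int\mu^\varepsilon.\tag{6}$$
By (4), $\limsup\|u^\varepsilon(t)\|_2\le\|u^*(t)\|_2$. Hence the convergence is strong for a.e. $t$, and dominated convergence finishes the proof. ∎

**Proof of Theorem 1 for $r\ge2$ and $\delta=o(\varepsilon^{3/p})$.** As in [4],
$$\begin{aligned}\eta(u)_t+\operatorname{div}q(u)={}&\varepsilon\operatorname{div}(\eta'B)-\eta''(\mu^\varepsilon-\varepsilon g)\\&+\delta\sum_j\Big[\partial_j^3\eta(u)-\tfrac32\partial_j\big(\eta''(\partial_ju)^2\big)+\tfrac12\eta'''(\partial_ju)^3\Big].\end{aligned}$$
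Test against $\varphi$. By Hölder's inequality and $p\ge3$, the first term is $O(\varepsilon^{1/p})$ and the dispersive terms are $O(|\delta|\varepsilon^{-3/p})$. Since $\eta$ and $q$ are bounded, (5) follows. ∎

## 3. Proof of Theorem 1 for 1 ≤ r < 2

Here the energy does not control $|\nabla u|^3$. We avoid that term by building an approximate entropy from local averages of $u$ and $u^2$. Mollified balances are used similarly in [3].

By enlarging $m$, assume that $m=r+2\theta$ with $0<\theta<1$ and $\theta\le p/d$. Note that $m-1<p$ and $2\le p<3$.

### Local averages

Let $\rho(y)=c\,e^{-\sqrt{1+|y|^2}}$ have integral one, so that $|D^j\rho|\le C_j\rho$. Let $\rho_h=h^{-d}\rho(\cdot/h)$. Write
$$\overline F(x)=\int\rho_h(x-y)F(y)\,dy,\qquad [F]_N=\big(\overline{|F|^N}\big)^{1/N}.$$
Set $v=\overline u$, $z=u(y)-v(x)$, $\sigma=\overline{z^2}$ and $s=\sqrt\sigma$. Inside an average, $v=v(x)$ is held fixed. Since $\overline z=0$,
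$$h|\nabla v|+h^2|D^2v|\le Cs,\qquad h|\nabla\sigma|\le Cs^2.\tag{7}$$

If $1\le n\le N<\infty$ and $1/n-1/N\le1/d$, then
$$[z]_N\le Ch\big(\tilde\rho_h*|\nabla u|^n\big)^{1/n},\qquad \tilde\rho(y)=e^{-a|y|},\quad 0<a<n/N.\tag{8}$$
Indeed, take $h=1$ and $x=0$, and let $u_1$ be the mean of $u$ on the unit ball. The Sobolev–Poincaré inequality gives
$$\|u-u_1\|_{L^N(|y|<k)}\le Ck^Ce^{ak/n}\Big(\int\tilde\rho\,|\nabla u|^n\Big)^{1/n}.$$
Sum the $N$-th powers with weights $e^{-k}$. Replacing $u_1$ by $v$ costs a factor 2.

Apply (8) with $n=p$ and $N=p/(1-\theta)$, and put $\omega=h(\tilde\rho_h*|\nabla u|^p)^{1/p}$. With Hölder's inequality we obtain
$$s\le[z]_p\le C\omega,\qquad \overline{|z|^{m+1}}\le Cs^{2\theta}\omega^p,\qquad \iint\omega^p\le Ch^p/\varepsilon.\tag{9}$$

### Choice of scale

Let $\Theta_h=s(1+s)^{-3}[z]_p$. Take $n<p<N$ close to $p$, and let $G=(\mathcal M|\nabla u|^n)^{1/n}$, where $\mathcal M$ is the spatial maximal operator. By the maximal theorem, $\varepsilon\iint G^p\le C$.

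By (8), $[z]_N\le ChG$. By interpolation, $[z]_p\le s^{1-\beta}[z]_N^\beta$ for some $\beta\in[0,1)$. Hence $\Theta_h\le C\min\{(hG)^2,(hG)^\beta\}$, and so
$$\int_0^\infty(\Theta_h/h)^p\,\frac{dh}h\le CG^p.$$
Put $\gamma=\varepsilon+|\delta|\ell^{-2}$, which tends to zero. By the last bound we can choose $h=h(\varepsilon)$ with
$$\gamma^{1/2}\le h/\ell\le\gamma^{1/4},\qquad \varepsilon\iint(\Theta_h/h)^p\le C/|\log\gamma|.\tag{10}$$
In particular $|\delta|\le h^2$, and both $\omega$ and $u-v$ tend to zero in $L^p$.

### The approximate entropy

Averaging the equations for $u$ and $u^2/2$ gives
$$v_t+\operatorname{div}(f(v)+X)=0,\qquad \tfrac12\sigma_t+\operatorname{div}Y+X\cdot\nabla v=-\varepsilon\overline{B\cdot\nabla u},$$
where
$$X=\overline{f(u)-f(v)}-\varepsilon\overline B-\delta\big(\partial_j^2v\big)_j,$$
$$Y=\overline{\int_v^u(\xi-v)f'(\xi)\,d\xi}-\varepsilon\overline{zB}-\delta\Big(\overline{\tfrac12\partial_{y_j}^2(z^2)-\tfrac32(\partial_ju)^2}\Big)_j.$$
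By (2), (7) and (9),
$$s|X|+|Y|\le C\Big((1+|v|)^{m-1}s^2+s^{2\theta}\omega^p+\varepsilon[z]_p[B]_{p'}+|\delta|h^{-2}\omega^2\Big).\tag{11}$$

Given $\eta$ as in Lemma 4, define
$$\Psi(v,\sigma)=\big(e^{\sigma\partial^2/2}\eta\big)(v),\qquad \Psi_j=\partial_v^j\Psi.$$
Then $\partial_\sigma\Psi=\Psi_2/2$, $\Psi_2\ge-\kappa$ and $|\Psi-\eta(v)|\le Cs$. Moreover,
$$(1+|v|)^N|\Psi_j|\le C_{j,N}(1+s)^{N-j}\qquad(j\ge1,\ N\ge0).\tag{12}$$
For $s\le1$ this holds because $\eta^{(j)}$ has compact support. For $s\ge1$, write $\Psi_j$ as the convolution of $\eta'$ with the $(j-1)$-th derivative of the Gaussian.

The chain rule gives the exact identity
$$\Psi_t+\operatorname{div}\big(q(v)+\Psi_1X+\Psi_2Y\big)=-\Psi_2\,\overline{\mu^\varepsilon-\varepsilon g}+\mathcal R,\tag{13}$$
with
$$\mathcal R=(\eta'(v)-\Psi_1)f'(v)\cdot\nabla v+\tfrac12\Psi_3X\cdot\nabla\sigma+Y\cdot\big(\Psi_3\nabla v+\tfrac12\Psi_4\nabla\sigma\big).$$

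### The errors vanish

By (12), the first term of $\mathcal R$ is at most $Cs^3/h$ when $s\le1$, and at most $C(s+s^{m-1})/h$ when $s\ge1$. In both cases it is at most $C\omega^p/h$.

By (7), the other two terms are at most $Ch^{-1}s(|\Psi_3|+s|\Psi_4|)(s|X|+|Y|)$. Use (11), (12) and the elementary bounds
$$s^3(1+s)^{m-4}\le Cs^p,\qquad s^{1+2\theta}(1+s)^{-3}\le1,\qquad s(1+s)^{-3}\le s^{p-2}.$$
This gives
$$|\mathcal R|\le C\big(h^{-1}+|\delta|h^{-3}\big)\omega^p+C\varepsilon h^{-1}\Theta_h[B]_{p'}.$$
By (9), (10) and Hölder's inequality, on each compact set
$$\iint|\mathcal R|\le C\Big((h/\ell)^r+\gamma(h/\ell)^{r-2}+|\log\gamma|^{-1/p}\Big)\to0.$$

The same estimates, together with $|z|^m\le(1+s)^{m-1}|z|+(1+s)^{-1}|z|^{m+1}$, give
$$|\Psi_1X|+|\Psi_2Y|\le C(\omega+\omega^p)+C\varepsilon(1+\omega)[B]_{p'}\to0\quad\text{in }L^1_{\rm loc}.$$
Also $\Psi-\eta(u)$ and $q(v)-q(u)$ tend to zero in $L^1_{\rm loc}$. At $t=0$ we have $v\to u_0$ and $s\to0$ in $L^2$.

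Finally, the first term on the right of (13) is at most $\kappa\overline{\mu^\varepsilon}+C\varepsilon\overline g$, and $\overline{\mu^\varepsilon}\rightharpoonup\mu$. Thus (5) holds, and Lemma 4 applies. ∎

## 4. Proof of Theorem 1 for d = 1 and r > 2

In this range the energy gives no bound on the total entropy production. We work instead near the extrema of the potential $U=U^\varepsilon$, defined by
$$U_x=u,\qquad U_t=-f(u)+\varepsilon B+\delta u_{xx},\qquad U(0,0)=0.$$
By (4), $|U(t,x)-U(t,y)|\le C_1|x-y|^{1/2}$.

We use the following standard facts.

**(HJ)** Bounded uniformly continuous viscosity solutions of $U_t+f(U_x)=0$ satisfy the sup-norm contraction [5]. If $U_x(0)\in L^1\cap BV$, then $U_x(t)=S_tU_x(0)$ [12]. By the two contraction properties, this identity extends to $U_x(0)\in L^1$.

For $0<\kappa\le1$, fix a smooth, even, convex $\eta_\kappa$ that equals $|z|$ for $|z|\ge\kappa$.

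**Lemma 5.** *Fix a smooth function $\phi$ and an interval $[a,b]$. For a constant $A$, put $W=U^\varepsilon-\phi-A$ and $M(t)=\max_{[a,b]}W_+(t,\cdot)$. Suppose that $W\le0$ on $[t_1,t_2]\times\{a,b\}$. Then the following hold, with $o(1)$ uniform in $A,t_1,t_2$.*

*(a) If $\phi_t+f(\phi_x)\ge0$ on the rectangle, then $M(t_2)\le M(t_1)+o(1)$.*

*(b) If $\phi=kx-f(k)t$, then for each fixed $\kappa$,*
$$M(t_1)-M(t_2)\le\frac12\int_{t_1}^{t_2}\!\!\int_a^b\eta_\kappa''(u-k)\,\mu^\varepsilon+C_k\kappa(t_2-t_1)+o(1).$$

*Proof.* Choose $N\to\infty$ so slowly that $h=N\ell\to0$ and $N|\delta|\ell^{-2}\to0$. Put
$$k=\phi_x,\quad c=\phi_t+f(k),\quad z=W_x=u-k,\quad \eta=\eta_\kappa(z),\quad \beta=\eta-z\eta'.$$
Then $\eta\ge|z|$, $\eta\ge\eta_\kappa(0)>0$ and $0\le\beta\le\eta$. Also $\beta=0$ for $|z|\ge\kappa$.

Let $G$ be smooth and nondecreasing, with $G(y)=0$ for $y\le0$ and $G(y)=e^y$ for $y\ge1$. Define
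$$G_j=G^{(j)}(W/h),\qquad I(t)=h^{-1}+\int_a^bG_0\,\eta\,dx.$$
We have $|G_j|\le G_0+C$ for $j\le2$, and $\int_a^b\eta\le C$. So for small $\varepsilon$,
$$2h\max_xG_0\le h\int|\partial_xG_0|\le\int G_1\eta\le I.\tag{14}$$
Together with $1\le I\le h^{-1}+Ce^{M/h}$, this shows that $h\log I=M+o(1)$.

Put $P=h(G_0+1)/I$. Then $P\le1$, $\int P\,dx\le Ch$ and $|G_j|/I\le CP/h$. By Hölder's inequality and (4),
$$\iint P\big(|z_x|+|B|^{1/r}\big)^j\le Ch^{1-j/p}\varepsilon^{-j/p}=Ch^{1-j}N^{jr/p}\qquad(0\le j\le p).\tag{15}$$

One integration by parts gives
$$\frac d{dt}\,h\log I=\frac1I\int\big(G_1\beta-hG_0\eta''z_x\big)W_t\,dx,$$
where
$$W_t=(\delta k_{xx}-c)-\big(f(k+z)-f(k)\big)+\varepsilon B+\delta z_{xx}.$$
We treat these four terms in order.

*First term.* Integrating back by parts, it contributes $-I^{-1}\int G_1\eta c+O(h+|\delta|)$.

*Second term.* Let $L$ bound $|f'|$ within distance one of the range of $k$, and set
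$$Q(z,k)=\int_0^z\eta_\kappa''(\xi)\big(f(k+\xi)-f(k)\big)\,d\xi.$$
Then $|Q|\le L\kappa$ and $|Q_k|\le2L$. The contribution is
$$-\frac1I\int\Big(G_1\beta\,\big(f(k+z)-f(k)\big)+G_1zQ+hG_0Q_kk_x\Big).$$
By (14), its modulus is at most $2L\kappa+O(h)$.

*Third term.* It contributes $-hI^{-1}\int G_0\eta''\mu^\varepsilon$, plus an error at most $C\varepsilon\int(g+h^{-1}P|B|)$. By (15) with $j=r$, the time integral of this error is $o(1)+O(N^{-r/p})$.

*Fourth term.* It contributes
$$\frac\delta I\int\Big(-h^{-1}G_2z\beta z_x+\tfrac32G_1z\eta''z_x^2+\tfrac h2G_0\eta'''z_x^3\Big).$$
Its modulus is at most $C|\delta|\sum_{j=1}^3h^{j-3}\int P|z_x|^j$. By (15), the time integral is at most $C|\delta|h^{-2}N^3=CN|\delta|\ell^{-2}\to0$.

Altogether,
$$\Big|M(t_2)-M(t_1)+\iint\frac{G_1\eta c+hG_0\eta''\mu^\varepsilon}I\Big|\le2L\kappa(t_2-t_1)+o(1).$$
Part (a) follows because $\kappa$ is arbitrary. Part (b) follows because $c=0$ and $hG_0/I\le1/2$. ∎

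The symmetry $(u,B,f)\mapsto(-u,-B,-f(-\cdot))$ gives the corresponding statements for minima.

### Compactness of the potentials

Fix $x_0$ and $\sigma>0$. Put $K=C_1^2/\sigma$ and $L_\sigma=\max_{|k|\le K}|f(k)|$. Use
$$\phi=\sqrt{\sigma^2+K^2(x-x_0)^2}+L_\sigma t,\qquad A=U(t_1,x_0)-L_\sigma t_1$$
on the interval $[x_0-R,x_0+R]$. Then $\phi_t+f(\phi_x)\ge0$, and $W(t_1,\cdot)\le0$ by the Hölder bound.

As long as $M(t)\le1$, we have $W(t,x_0\pm R)\le1+\sigma+C_1\sqrt R-KR$. This is negative for a large fixed $R$. By Lemma 5(a) and continuity in time, $M\le o(1)$ on all of $[t_1,T]$. With the symmetric bound,
$$|U(t_2,x_0)-U(t_1,x_0)|\le\sigma+L_\sigma|t_2-t_1|+o(1).$$
Hence a subsequence converges locally uniformly to a uniformly continuous function $U^*$. Its initial value is $\int_0^xu_0$, so $U^*$ is bounded.

### Identification of the limit

Suppose that $U^*-\phi$ has a strict local maximum, equal to $0$, at an interior point $(t_0,x_0)$ where $\phi_t+f(\phi_x)>0$. Choose a small rectangle $[t_1,t_0]\times[a,b]$ on which this inequality persists. For some $\sigma>0$, $U^*-\phi\le-2\sigma$ on its bottom and sides.

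Lemma 5(a) with $A=-\sigma$ gives $\sigma\le0$, a contradiction. Minima are treated symmetrically, so $U^*$ is a viscosity solution. By (HJ), $u^\varepsilon(t)\rightharpoonup u^*(t)$ in $L^2$ for every $t$.

### Strong convergence

As in Lemma 4, it remains to prove (6). Fix $k>0$ and $\lambda>0$, and put $W^*=U^*-kx+f(k)t$. Define
$$V_\lambda(t)=\sup\sum_{i=1}^n\big(W^*(t,y_i)-W^*(t,x_i)-\lambda\big),$$
the supremum being over $n\ge0$ and $x_1<y_1<\dots<x_n<y_n$. As $\lambda\downarrow0$, $V_\lambda(t)$ increases to $\int(u^*(t)-k)_+$.

Partition $[0,t]$ by times $t_j$ so that $W^*$ changes by at most $\lambda/8$, uniformly in $x$, on each time step. Take any family of points at time $t_j$. Delete intervals on which $W^*$ rises by at most $\lambda$. Merge neighbouring intervals between which it falls by at most $\lambda$. Neither operation lowers the sum. We may therefore assume that all rises and falls exceed $\lambda$, and then $n\le\|u_0\|_1/\lambda$.

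Cut each rise and each fall at its mid-level, and use $W^*\to\mp\infty$ as $x\to\pm\infty$ for the two outer points. This places the $2n$ points in intervals with disjoint interiors. At the ends of the interval around $y_i$, $W^*(t_j,\cdot)$ is at least $\lambda/2$ below its value at $y_i$. The symmetric statement holds for $x_i$.

Apply Lemma 5(b) on $[t_j,t_{j+1}]$ around $y_i$, with $A=W^*(t_j,y_i)-\lambda/4$. Apply its symmetric version around $x_i$. The extremum points of $W^*(t_{j+1},\cdot)$ in these intervals form a competitor for $V_\lambda(t_{j+1})$. Therefore
$$V_\lambda(t_j)-V_\lambda(t_{j+1})\le\liminf_{\varepsilon\to0}\frac12\int_{t_j}^{t_{j+1}}\!\!\int\eta_\kappa''(u-k)\mu^\varepsilon+C_{k,\lambda}\,\kappa\,(t_{j+1}-t_j).$$
Sum over $j$, let $\kappa\to0$ along a fixed sequence, and then let $\lambda\to0$:
$$\int(u_0-k)_+-\int(u^*(t)-k)_+\le\liminf_{\kappa\to0}\,\liminf_{\varepsilon\to0}\frac12\int_0^t\!\!\int\eta_\kappa''(u-k)\mu^\varepsilon.$$
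For $k<0$ the same holds with $(k-\cdot)_+$ in place of $(\cdot-k)_+$. Integrate over $k\in\mathbb R$. Fatou's lemma and $\int\eta_\kappa''=2$ give (6). This completes the proof of Theorem 1. ∎

## 5. Proof of Theorem 2

Call $\varepsilon\iint(|\nabla u|^p+|B|^{p'})$ the *cost* of a region. On a region whose cost tends to zero, (3) holds with $g=2(|\nabla u|^p+|B|^{p'})$.

We take $f=(F,0,\dots,0)$, where $F(\pm1)=0$ and $F(k)<0$ for some $|k|<1$. The stationary jump $\operatorname{sgn}x_1$ then violates Kružkov's inequality at the level $k$. Such nonclassical shocks go back to [10].

It suffices to construct bounded stationary solutions satisfying (3), with $u=\operatorname{sgn}x_1$ and $B=0$ outside a layer of vanishing width. To make these compactly supported, take smooth compactly supported solutions $w_\pm(t,x_1)$ of $w_t+F(w)_{x_1}=0$ on a short time interval, with $w_\pm=\pm1$ for $|x_1|\le2$. On $\pm x_1\ge1$, set $u=w_\pm$ and $\varepsilon B=-\delta(\partial_1^2w_\pm)e_1$. The added cost is $O(\varepsilon+(|\delta|\varepsilon^{-1/p})^{p'})$, which tends to zero.

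### Case 1

Let
$$P(\xi)=\exp\Big(1-\frac1{1-\xi^2}-\frac{2\xi}K\Big)\quad\text{for }|\xi|<1,$$
and $P=0$ otherwise. Put $F=P^r+KPP'$. Then $F\in C_c^\infty$ and $F(0)=-1$.

The solution of $\Phi'=P(\Phi)$, $\Phi(0)=0$, joins $-1$ to $1$ and satisfies $F(\Phi)=(\Phi')^r+K\Phi''$. Hence $\Phi(x_1/\ell)$ solves the model equation exactly.

Cut $\Phi(X)$ off to $\pm1$ on $R\le|X|\le R+1$, and call the result $\Phi_R$. Set $u=\Phi_R(x_1/\ell)$ and $\varepsilon B=(F(\Phi_R)-K\Phi_R'')e_1$. The cost of the cutoff region is
$$T\int_{R\le|X|\le R+1}\big(|\Phi_R'|^p+|F(\Phi_R)-K\Phi_R''|^{p'}\big)\,dX,$$
which tends to zero as $R\to\infty$. Choose $R\to\infty$ with $R\ell\to0$.

### Case 2

Take $F\in C_c^\infty$ equal to $\xi^3-\xi$ on $[-2,2]$. We build a sawtooth front from the kink $k(Y)=\tanh(Y/\sqrt2)$, which satisfies $k''=F(k)$.

**Claim.** For every $\sigma>0$ there are $N>0$ and smooth functions $\Phi(X,Y)$, $Z(X,Y)$, both $N$-periodic in $Y$, such that $(\Phi,Z)=(\operatorname{sgn}X,0)$ for large $|X|$ and
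$$F(\Phi)_X-\Phi_{YYY}=Z_Y,\qquad \frac1N\iint|\Phi_Y|^p\le C,\qquad\frac1N\iint|Z|^{p'}\le\sigma.$$
The integrals are over one period, and $C$ is independent of $\sigma$.

To prove this, let $k_L$ be the odd function obtained by cutting $k$ off to $\pm1$ on $L-1\le|Y|\le L$. Let $\chi$ be smooth, odd and nondecreasing, with $\chi=1$ on $[1,\infty)$. For $-N+2L\le X\le-2L$ and $-L\le Y\le N-L$, put
$$\Phi_0=1-\chi(Y/L)+k_L(X+Y),\qquad Z=\big(F(k_L)-k_L''\big)(X+Y)+L^{-2}\chi''(Y/L).$$
The two transitions of $\Phi_0$ are disjoint, so the equation holds. Each transition is odd, so $\int F(\Phi_0)\,dY=0$. Uniformly in $X$, we have $\int|\partial_Y\Phi_0|^p\,dY\le C$, and $\int|Z|^{p'}dY\to0$ as $L\to\infty$.

It remains to close the two ends of the $X$-range. On the last unit interval at the right end, $\Phi_0=1$ outside a $Y$-window of length $4L+1$. At the left end the same holds with $-1$. On these unit intervals replace $\Phi_0$ by
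$$\Phi=\pm1+\theta(X)(\Phi_0\mp1)+\lambda(X)\psi(Y).$$
Here $\theta$ passes smoothly from 1 to 0 towards the end. The bump $0\le\psi\le1$ lies beside the window, and its integral is large in terms of $L$.

Since $F'\ge1/2$ within distance $1/4$ of $\pm1$, there is a unique smooth $\lambda(X)\in(-\frac14,\frac14)$ with $\int F(\Phi)\,dY=0$. It vanishes where $\theta\in\{0,1\}$. Then $Z=\int^YF(\Phi)_X-\Phi_{YY}$, with the primitive taken from the left of the window and bump, vanishes outside them and matches the earlier formula. The two ends add at most $C_L/N$ to the normalized integrals. Taking $L$ large and then $N$ large proves the claim.

Now fix $M\ge1$ and set
$$\alpha=M(\varepsilon/\delta)^{1/(r-2)},\qquad\beta=\alpha^3/\delta,\qquad\tau=\alpha/\beta.$$
The hypotheses on $\delta$ say exactly that $\beta\to0$ and $\tau\to0$. Changing $M$ by $o(1)$, we may assume that $N\alpha$ divides the period of the torus. Then
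$$u=\Phi(x_1/\beta,x_2/\alpha),\qquad\varepsilon B=(-\tau^3\Phi_{XX},\,\tau Z,\,0,\dots,0)$$
solves (1). Since $\varepsilon\beta\alpha^{-p}=M^{2-r}$, its total cost is at most
$$C\big(M^{2-r}+M^{(r-2)/r}\sigma\big)+o(1).$$
Choose $M$ large and then $\sigma$ small. A diagonal choice makes both the cost and the layer width tend to zero. ∎

## 6. Proof of Theorem 3

If $\delta=o(\varepsilon^2)$, Theorem 1 applies. Passing to subsequences and using the symmetry $u(t,x)\mapsto-u(t,-x)$, we may therefore assume that $\delta>0$ and $\varepsilon\le Ch$, where $h=\sqrt{6\delta}$.

**In this section a prime denotes $h\partial_x$.** Choose $M>\sup_\varepsilon\|u^\varepsilon(0)\|_\infty$ and put $q(t,x)=M+u(t,x-Mt)$. Then $q$ solves the same equation, $q(0)\ge0$, and
$$\iint q'^2\le C\delta/\varepsilon\to0.\tag{16}$$

### Step 1. The Lax operator stays nonnegative

Let $\lambda(t)$ be the bottom of the spectrum of $\mathcal L=-h^2\partial_x^2+q(t)$. It is continuous, and $\lambda(0)\ge0$. Wherever it is negative, it is a simple eigenvalue with a normalized eigenfunction $\psi$, and $\dot\lambda=\int q_t\psi^2$.

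The function $P=\psi^2$ satisfies $6\delta P_{xxx}=4(q-\lambda)P_x+2q_xP$. Integrating this against $1$ gives $\int q_xP=0$. Integrating it against $q$ then gives $\int(\delta q_{xxx}-qq_x)P=0$. Since $(\mathcal L-\lambda)\psi_x=-q_x\psi$,
$$\dot\lambda=\varepsilon\int q_{xx}\psi^2=2\varepsilon\langle(\mathcal L-\lambda)\psi_x,\psi_x\rangle\ge0.$$
Hence $\mathcal L\ge0$ for all $t$. We draw two consequences.

First, $\mathcal L\psi=0$ has a positive solution, and $w=\psi'/\psi$ gives the Miura representation (see [11])
$$q=w^2+w'.\tag{17}$$
At each fixed time $w$ and its derivatives are bounded, because $w$ is a global solution of a Riccati equation with smooth bounded coefficients.

Second, testing $\mathcal L$ on the negative part $q_-$ gives $\iint q_-^3\le\iint q'^2\to0$.

Following Kato [13], multiply
$$(u^2)_t+\big(\tfrac23u^3+3\delta u_x^2\big)_x=\varepsilon(u^2)_{xx}+\delta(u^2)_{xxx}-2\varepsilon u_x^2\tag{18}$$
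by $\tanh(x-x_0)$ and integrate. This bounds $\iint u^3\operatorname{sech}^2(x-x_0)$ from above. With the bound on $q_-$, we obtain
$$\sup_{x_0}\int_0^T\!\!\int_{x_0}^{x_0+1}|q|^3\le C.\tag{19}$$

### Step 2. A pointwise coercivity inequality

Use the averages of Section 3 at the present scale $h$. Set
$$v=\overline q,\quad e=\overline{q^2},\quad\sigma=e-v^2,\quad D=\overline{q'^2},\quad J=D+\tfrac43\overline{q^3},$$
$$\Gamma(x)=\frac1{2h}\int_{x-h}^{x+h}|q(y)-v(x)|^3\,dy.$$
By (16) and (8), $\sigma$ and $D$ tend to zero in $L^1$, and $q-v\to0$ in $L^2$. By (19), $J$ is bounded in $L^1_{\rm loc}$.

**Lemma 6.** *There are absolute constants $\Lambda,C_*,C$ such that $A=v+\Lambda\ge1$ and $E=AJ-e^2+C_*$ satisfy*
$$v^4+(1+e)^{8/5}\le CE,\qquad \Gamma\le C\big(R(\sigma+D)+E/R\big)\quad\text{for all }R\ge1.$$

*Proof.* Integration by parts gives $\overline{F'}=\overline{\tau F}$, where $\tau$ is the logarithmic derivative of $\rho$ at $(x-y)/h$, and $|\tau|\le1$. More generally, $|\overline{F^{(j)}}|\le C_j\overline{|F|}$.

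Put $Z=-w''+w^3-\frac23ww'$. Expanding (17) gives
$$q^2=wZ+\big(ww'+\tfrac89w^3\big)',\tag{20}$$
$$q'^2+\tfrac43q^3=Z^2+\tfrac{14}9w^2w'^2+\tfrac13w^6+\big(\tfrac43ww'^2+2w^3w'+\tfrac{16}{15}w^5\big)'.\tag{21}$$
Define
$$a=\overline{(w+\tau/2)^2},\quad Y=\overline{Z^2},\quad b=1+\overline{|w|^3},\quad n=1+\overline{w^6},\quad N=(1+a)n.$$
Then $a=v+\overline{\tau^2}/4$, so $a-v$ is an absolute constant. Also $1+a$ is comparable to $1+\overline{w^2}$. Hölder's inequality gives
$$(1+a)^4\le CN,\qquad b\le C(1+a)^{3/4}n^{1/4}\le CN^{3/8}.$$

Average (20), writing $\overline{wZ}=\overline{(w+\tau/2)Z}-\frac12\overline{Z'}$. All terms other than $\overline{(w+\tau/2)Z}$ are averages of derivatives of $w$, $w^2$ or $w^3$. Thus $e\le\sqrt{aY}+Cb$. It follows that
$$e^2\le aY+Cbe,\qquad 1+e\le C\big(N^{1/8}Y^{1/2}+N^{3/8}\big).\tag{22}$$

Next, $e=\overline{w'^2+w^4+\frac23\tau w^3}$, so $\overline{w'^2}\le e+C$. Average (21) and apply Young's inequality to its last term. This gives
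$$J\ge Y+cn-C(1+e).$$
Let $A=a+\Lambda_0$ with $\Lambda_0\ge1$. Then
$$AJ-e^2\ge\Lambda_0Y+cN-C(A+b)(1+e).$$
By (22), the subtracted term is at most
$$CN^{1/2}Y^{1/2}+C\Lambda_0\big(N^{1/8}Y^{1/2}+N^{3/4}\big)\le\tfrac c2N+C_2Y+C(\Lambda_0),$$
where $C_2$ is independent of $\Lambda_0$. Take $\Lambda_0=C_2+1$ and $C_*=C(\Lambda_0)$. Then $E\ge\frac c2N+Y$, and the first assertion follows.

For the second assertion, put $z=q(y)-v(x)=w^2+w'-v$. On $|y-x|\le2h$, the one-dimensional Sobolev inequality gives $z^2\le C(\sigma+D)$. Let $\chi$ be a cutoff for this interval, equal to one on its middle half. Then
$$\Gamma\le\frac1h\int\Big(\chi z|z|(w^2-v)-w\,(\chi z|z|)'\Big)dy\le C(1+a)(\sigma+D).$$
On the other hand,
$$\overline{|q|^3}=\overline{q|q|(w^2+\tau w)}-2\,\overline{|q|q'w}.$$
Young's inequality then gives $\Gamma\le C\overline{|q|^3}\le C(n+D)$. Use the first bound where $1+a\le R$. Elsewhere use the second, with $n\le N/R$. ∎

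### Step 3. A local bound on E

Define $V$ by
$$V_x=A,\qquad V_t=-\tfrac12e+\varepsilon v_x+\delta v_{xx},\qquad V(0,0)=0.$$
On unit intervals, $V_x$ is bounded in $L^2$ and $V_t$ is bounded in $L^1$, uniformly in time and position. So the functions $V$ have a common modulus of continuity on $[0,T]\times\mathbb R$. Along a subsequence, $V\to V^*$ locally uniformly.

Put $j=J/2-\varepsilon e_x-\delta e_{xx}$. It is bounded in $L^1_{\rm loc}$, because $|\varepsilon e_x|+|\delta e_{xx}|\le Ce$. Averaging (18), written for $q$, gives $e_t+j_x=-2\varepsilon\overline{q_x^2}$.

Test this against $\varphi V$, where $0\le\varphi\in C_c^\infty((0,T)\times\mathbb R)$. With $S=v'e-Ae'$, the result is
$$\iint\Big(\frac\varphi2(AJ-e^2)+\Big(\frac\varepsilon h\varphi-\frac h6\varphi_x\Big)S\Big)=\iint V\big(2\varepsilon\varphi\,\overline{q_x^2}-\varphi_te-\varphi_xj\big).\tag{23}$$
The right side is bounded. By (7) and Lemma 6,
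$$|S|\le C\sqrt\sigma\,(1+e)\le CE^{15/16}.$$
Take $\varphi=\zeta^{16}$ for a cutoff $\zeta$, and absorb the $S$ terms by Young's inequality. This shows that $E$ is bounded in $L^1_{\rm loc}$.

Consequently $v$ is bounded in $L^4_{\rm loc}$, and $\Gamma\to0$ in $L^1_{\rm loc}$. Also $S\to0$ in $L^1_{\rm loc}$, since it tends to zero in measure and is bounded in $L^{16/15}_{\rm loc}$.

### Step 4. Strong convergence

We conclude with Tartar's compensated compactness argument [19]. Let $\nu$ be the Young measure of $v$, and let $m_i=\langle\nu,\xi^i\rangle$.

The mean of $q^3$ over $[x-h,x+h]$ differs from $v^3$ by at most $C(\Gamma+\Gamma^{1/3}v^2)$. By (19), that mean has the same distributional limit as $\overline{q^3}$. Hence $e\rightharpoonup m_2$ and $j\rightharpoonup\frac23m_3$ as local measures. It follows that
$$(m_2)_t+\tfrac23(m_3)_x=-\tilde\mu,\qquad\tilde\mu=\lim2\varepsilon\overline{q_x^2}\ge0.\tag{24}$$

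We may test (24) against $\varphi V^*$, by mollification. Indeed, $V^*$ is continuous, $V^*_t=-m_2/2\in L^2_{\rm loc}$, $V^*_x=m_1+\Lambda\in L^4_{\rm loc}$ and $m_3\in L^{4/3}_{\rm loc}$. So the right side of (23) tends to
$$\iint\varphi\Big(\tfrac23(m_1+\Lambda)m_3-\tfrac12m_2^2\Big).$$

On the left side, $AJ-e^2\ge-C_*$. Jensen's inequality gives $J\ge\frac43\big(v^3-\overline{q_-^3}\big)$. Thus $AJ-e^2\ge\frac13v^4+\frac43\Lambda v^3$, up to an error that tends to zero locally in measure. Fatou's lemma for Young measures yields
$$\tfrac16m_4\le\tfrac23m_1m_3-\tfrac12m_2^2,\qquad\text{that is,}\qquad\iint(\xi_1-\xi_2)^4\,d\nu(\xi_1)\,d\nu(\xi_2)\le0.$$
So $\nu$ is a Dirac mass almost everywhere, and $q$ converges in $L^2_{\rm loc}$.

Undo the Galilean shift. By (24), the limit $\tilde u$ of $u^\varepsilon$ is an $L^4_{\rm loc}$ weak solution of Burgers' equation with
$$(\tilde u^2/2)_t+(\tilde u^3/3)_x\le0.$$
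De Lellis, Otto and Westdickenberg [6] proved that the potential of any such solution is a viscosity solution of $U_t+U_x^2/2=0$. Here that potential differs from $V^*(t,x+Mt)$ by an affine function. It is therefore uniformly continuous, and it starts from a primitive of $u_0$, so it is bounded. By (HJ), $\tilde u=u^*$. ∎
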